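\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Prop}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathfrak H^2}
\newcommand{\hol}{\mathcal O}
\newcommand{\cont}{\mathcal C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\bka}{\boldsymbol\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\Vs}{V_{\mathrm{sing}}}

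\begin{document}

\title[Stabilization of Hardy spaces]{Stabilization of Hardy spaces on hypersurface-deleted domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complement of an analytic hypersurface in a domain carries a filtration of Hardy spaces, which Gallagher, Gupta, Lanzani and Vivas found to stabilize for egg domains with a coordinate axis removed. We give a general formula for the level of stabilization in terms of the vanishing order of the boundary measure. For surface measure, the filtration is constant for every hypersurface in every smoothly bounded pseudoconvex domain in $\C^n$, $n\geq2$. For the Leray--Levi measure on a pseudoconvex domain of finite type in $\C^2$ and a transversal curve, it stabilizes exactly at $p-1$, where $2p$ is the least type along the boundary of the curve. The formula also holds on convex domains in every dimension, and the corresponding bound on the order of poles holds for all smoothly bounded pseudoconvex domains and all hypersurfaces.
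\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the Hardy spaces that Gallagher, Gupta, Lanzani and Vivas \cite{GGLV} attach to the complement of an analytic hypersurface. Given a domain $\Om\Subset\C^n$, a measure $\nu$ on $b\Om$ and a hypersurface $V=\{\psi=0\}$, they define $\h_k$ as the closure in $L^2(\nu)$ of the square-integrable quotients $G/\psi^k$, where $G$ is holomorphic in $\Om$ and continuous up to the support of $\nu$. By their inheritance theorem \cite[Theorem~3.12]{GGLV}, each level of the filtration
\[
\h_0\subseteq\h_1\subseteq\h_2\subseteq\cdots
\]
is a Hardy space on $\Om\setminus V$ as soon as $\h_0$ is one on $\Om$.

That theorem does not say how many of the levels are different. If $V$ misses the support of $\nu$, then all of them are. When $V$ meets the support, the question is answered in \cite[Theorem~5.1]{GGLV} for one family of examples. On the egg $\{|z_1|^{2p}+|z_2|^{2p}<1\}$ with $V=\{z_2=0\}$, the filtration stabilizes at $0$ for surface measure and at $p-1$ for the Leray--Levi measure. The proof is a computation with Fourier series, and it needs the domain, the measure and the hypersurface to be invariant under the torus.

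We show that these two numbers are instances of one formula, which requires no symmetry. Let $\nu=w^s\sigma$, where $\sigma$ is surface measure, $w\geq0$ is smooth and $s>0$, and let $d$ be the least order to which $w$ vanishes on the boundary of $V\cap\Om$. Under the hypotheses described below, the filtration increases strictly up to the level
\begin{equation}\label{E:formula}
\kappa=\lceil sd/2\rceil
\end{equation}
and is constant from there on.

\subsection{Function-theoretic context}
Hardy spaces with the Leray--Levi measure and related measures have been studied on eggs and convex Reinhardt domains in \cite{Ha99,BaLa09,Sa16}, and on strongly pseudoconvex domains in \cite{LaSt}. We know of no result on stabilization other than those of \cite[\S5]{GGLV}.

For surface measure, the absence of poles is closely related to the removability of singularities of $L^2$ CR functions, see \cite{HaPo70,AnCi94,KyRe95,MePo99}. The main novelty here lies in the degenerate measures, for which poles do occur, and in the passage from orders of poles to the equality of the closed spaces $\h_k$.

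\subsection{Description of results}
The main result is Theorem~\ref{T:main}. It concerns smoothly bounded pseudoconvex domains in $\C^n$, $n\geq2$, and it covers the multi-indexed filtration of a reducible hypersurface. It has three parts. First, for an arbitrary hypersurface, no pole has order greater than \eqref{E:formula}. Secondly, if $V$ is transversal to $b\Om$, then all orders up to \eqref{E:formula} occur. Thirdly, if moreover $n=2$ or $\Om$ is convex, then $\h_k=\h_\kappa$ for all $k\geq\kappa$. In these cases the filtration stabilizes if and only if $w$ has finite order at some point of $V\cap b\Om$. Transversality is asked only of those components of $V$ for which \eqref{E:formula} is positive.

For surface measure, no hypothesis on the hypersurface or on the dimension $n\geq 2$ remains, and the filtration is always constant (Theorem~\ref{T:surface}). For the Leray--Levi measure we express $d$ through the type of the boundary (Theorem~\ref{T:Levi}). In particular, on a pseudoconvex domain of type at most $2p$ in $\C^n$, poles have order at most $p-1$, and this is sharp. On complex ellipsoids we determine the filtration for every hypersurface (Theorem~\ref{T:eggs}). This contains Theorem~5.1 of \cite{GGLV} and the stabilization level in Remark~5.3 there.

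We do not prove that \eqref{E:formula} is the level of stabilization for all pseudoconvex domains and all hypersurfaces. The remaining cases are listed in Remark~\ref{R:open}.

\subsection{Structure of this paper}
Section~\ref{S:example} uses the ball to show what has to be proved. Section~\ref{S:frame} fixes the setting and states the main theorem. The orders of poles are determined in Section~\ref{S:poles}, and the approximation argument that identifies the closures is given in Section~\ref{S:approx}. The applications are in Section~\ref{S:appl}.

\section{Motivating example}\label{S:example}

Let $\Om$ be the unit ball in $\C^2$, $V=\{z_2=0\}$ and $\nu=|z_2|^{2s}\sigma$. The function $|z_2|^2$ is uniformly distributed on the sphere, so $z_2^{-k}\in L^2(\nu)$ if and only if $k<s+1$, that is, $k\leq\lceil s\rceil$. This agrees with \eqref{E:formula} for $w=|z_2|^2$ and $d=2$. Since the Laurent monomials are orthogonal, no numerator $G$ can make a pole of higher order square integrable.

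Two difficulties appear when orthogonality is lost. The first is that $G$ could be small wherever the measure is large. We rule this out by showing that a boundary patch of $V\cap\Om$ on which $w$ has order $d$, however small, limits the order of the pole on the whole component. This is the reason for the minimum in the definition of $d$.

The second is that cancelling a factor of $\psi$ can destroy continuity at the boundary. For example, $G=z_2(1-z_1)^{-1/4}$ is continuous on the closed ball, while $G/z_2$ is holomorphic, square integrable on the sphere, and unbounded. Thus, a quotient $G/\psi^k$ with a pole of order $j<k$ need not be of the form $\widetilde G/\psi^j$ with $\widetilde G$ continuous. It has to be approximated by such functions, in a norm whose weight may be very degenerate. What makes this possible is that $G/\psi^k$ is automatically square integrable against $|\psi|^{2k}\sigma$. We may therefore add a power of $|\psi|^2$ to $w$, after which $w$ has no zeros of infinite order.

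\section{Stabilization on hypersurface-deleted domains}\label{S:frame}

\subsection{The parent space}
Unless stated otherwise, $\Om\Subset\C^n$, $n\geq2$, is a pseudoconvex domain with $\cont^\infty$ boundary. We write $\rho$ for a defining function and $\delta$ for the distance to $b\Om$. We fix $s>0$ and a function $w\in\cont^\infty(b\Om)$, $w\geq0$, that is positive on a dense set, and put $\nu=w^s\sigma$. The order of vanishing of $w$ at $q\in b\Om$ is denoted by $\ord_qw\in\N_0\cup\{\infty\}$. It is upper semicontinuous in $q$.

Let $\A(\Om)=\hol(\Om)\cap\cont(\overline\Om)$. Following \cite{GGLV}, we call $\A(\Om)$ \emph{weakly admissible} if the norm of $L^2(\nu)$ dominates the supremum norm on each compact subset of $\Om$. It is \emph{strongly admissible} if, in addition, an $L^2(\nu)$-Cauchy sequence in $\A(\Om)$ that tends to zero locally uniformly in $\Om$ tends to zero in $L^2(\nu)$. Weak admissibility is the standing hypothesis of \cite{GGLV}. We check it for our examples in Proposition~\ref{P:adm}.

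\subsection{The hypersurface}
As in \cite{GGLV}, $V=V_1\cup\dots\cup V_m$ is a union of distinct irreducible germs of hypersurfaces along $\overline\Om$. Each $V_i$ meets $\Om$ and has a minimal defining function $\psi_i\in\hol(\overline\Om)$. Then $\psi=\psi_1\cdots\psi_m$ is a minimal defining function of $V$, so that $d\psi\neq0$ on $V\setminus\Vs$. Note that $\sigma(V\cap b\Om)=0$. For $\bk\in\N_0^m$, put $\psi^{\bk}=\psi_1^{k_1}\cdots\psi_m^{k_m}$ and
\[
\A_\bk=\big\{F=G/\psi^{\bk}:\ G\in\A(\Om),\ F|_{b\Om}\in L^2(\nu)\big\}.
\]
The space $\h_\bk$ is the closure of $\A_\bk|_{b\Om}$ in $L^2(\nu)$. Inequalities and minima of multi-indices are taken entry by entry.

By a \emph{component} we mean an irreducible component $X$ of $V\cap\Om$. Its boundary $bX=\overline X\cap b\Om$ is nonempty because $n\geq2$.

\begin{definition}
For a component $X$, let
\[
d(X)=\min_{q\in bX}\ord_qw,\qquad \kappa(X)=\lceil s\,d(X)/2\rceil .
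\]
Let $\kappa_i=\sup\{\kappa(X):X\subset V_i\}\in\N_0\cup\{\infty\}$ and $\bka=(\kappa_1,\dots,\kappa_m)$. We call $V_i$ \emph{exceptional} if $\kappa_i>0$.
\end{definition}

Thus, $V_i$ is exceptional only if $w$ vanishes on the entire boundary of one of its components. We shall use the following normal crossing condition, which is vacuous when $\bka=\mathbf 0$.
\begin{itemize}
\item[(N)] For each $x\in b\Om$, the functions $\psi_i$ with $V_i$ exceptional and $x\in V_i$ form a map from $b\Om$ to a complex vector space that is a submersion at $x$.
\end{itemize}
For $m=1$ and $V$ exceptional, (N) says that $V$ is smooth along $b\Om$ and transversal to it.

If (N) holds and $V_i$ is exceptional, then $K_i=V_i\cap b\Om$ is a compact manifold. It is the disjoint union of the boundaries of the components in $V_i$, and each of these components continues across its boundary to a germ along $\overline\Om$. As $V_i$ is irreducible, there is only one such component. Hence $\kappa_i=\lceil sd_i/2\rceil$, where $d_i=\min_{K_i}\ord w$.

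\subsection{The stabilization theorem}

\begin{theorem}\label{T:main}
Let $(\Om,\nu,V)$ be as above, and let $\bj,\bk\in\N_0^m$.
\begin{enumerate}
\item Every $F\in\A_\bk$ has a pole of order at most $\kappa(X)$ along each component $X$.
\item Assume \textup{(N)} and $\bj\leq\bka$. Then $\psi^{-\bj}\in\A_\bj$. If $\A(\Om)$ is weakly admissible, then $\psi^{-\bj}\in\h_\bk$ only if $\bj\leq\bk$.
\item Assume \textup{(N)} and one of the following:
\begin{itemize}
\item[(a)] some vector field holomorphic near $\overline\Om$ points strictly out of $\Om$ at every point of $b\Om$, as is the case when $\Om$ is convex;
\item[(b)] $n=2$ and $V\cap b\Om$ has zero two-dimensional Hausdorff measure, as is the case when $V$ is transversal to $b\Om$;
\item[(c)] $w>0$ on $V\cap b\Om$.
\end{itemize}
Then $\h_\bk=\h_{\min(\bk,\bka)}$.
\end{enumerate}
\end{theorem}

When (2) and (3) both apply, we have $\h_\bk=\h_{\bk'}$ if and only if $\min(\bk,\bka)=\min(\bk',\bka)$. For $m=1$ and $\kappa=\kappa_1<\infty$, this reads
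\[
\h_0\subsetneq\h_1\subsetneq\dots\subsetneq\h_\kappa=\h_{\kappa+1}=\cdots,
\]
and we say that the filtration \emph{stabilizes exactly at} $\kappa$. For $\kappa=\infty$, all inclusions are strict. Under weak admissibility, part (1) also holds for the functions on $\Om\setminus V$ that represent elements of $\h_\bk$, since their numerators are locally uniform limits of numerators of elements of $\A_\bk$.

\section{Orders of poles}\label{S:poles}

In this section, we prove parts (1) and (2) of Theorem~\ref{T:main}. A point $q\in bX$ is called \emph{transversal} if $q\notin\Vs$ and $d(\rho|_V)(q)\neq0$. Near such a point, $V\cap\Om=X$ and $V\cap b\Om=bX$.

\begin{lemma}\label{L:dense}
For each component $X$, the transversal points are dense in $bX$. In particular, there is a transversal point $q$ with $\ord_qw=d(X)$.
\end{lemma}

\begin{proof}
Let $q_0\in bX$. The Diederich--Forn{\ae}ss exponent can locally be taken arbitrarily close to $1$, see \cite{DiFo77}. So, for a suitable defining function $\rho$ and every small neighborhood $B$ of $q_0$, the function $u=-(-\rho)^{2/3}$ is plurisubharmonic on $B\cap\Om$. (One may take $\rho=-\delta e^{-A|z-q_0|^2}$ with $A$ large.) We choose $B$ so that all irreducible components $Y$ of $V\cap B$ contain $q_0$.

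Suppose that $bX\cap B\subset\Vs$. The set $X$ meets one of the connected sets $Y\setminus\Vs$, and the intersection is open and closed in $Y\setminus\Vs$. Hence $Y\setminus\Vs\subset\Om$. Take a holomorphic disc $g$ in $Y$ with $g(0)=q_0$ and $g(t)\notin\Vs$ for $t\neq0$. Then $u\circ g$ is continuous, is negative and subharmonic for $t\neq0$, and vanishes at $0$. This contradicts the maximum principle.

Thus, $bX\cap B$ contains a regular point of $V$. In a holomorphic chart of $V$ at that point, take a ball in $X$ that touches $bX$ at some $q\in B$. By the Hopf lemma, $u\leq-ct$ at distance $t$ from $q$ along the inner radius. So $-\rho\geq (ct)^{3/2}$ there. Since $\rho|_V$ is smooth and vanishes at $q$, its differential at $q$ is nonzero. The last claim follows from the upper semicontinuity of $\ord w$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T:main}(1).}
We may assume that $d=d(X)<\infty$ and that $F$ has a pole of order $j\geq1$ along $X$. Let $q$ be as in Lemma~\ref{L:dense}. Choose holomorphic coordinates $(z_1,y)$ centered at $q$, where $y=(z'',\zeta)$ and $\zeta=\psi$, in which
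\[
\Om=\{\operatorname{Im}z_1>h(x,y)\},\qquad x=\operatorname{Re}z_1,\qquad h(0)=h_x(0)=0,\quad h_{xx}(0)>0.
\]
The last inequality is arranged by replacing $z_1$ with $z_1+iAz_1^2$. We use $(x,y)$ as coordinates on $b\Om$.

The function $w$ vanishes to order at least $d$ along $\{\zeta=0\}$, and to order exactly $d$ at $q$. So $w=Q_{x,z''}(\zeta)+O(|\zeta|^{d+1})$, where $Q_{x,z''}$ is a real homogeneous polynomial of degree $d$ and $Q_{0,0}\not\equiv0$. After shrinking the chart, there is an open sector $S\subset\C$ with vertex $0$ such that
\begin{equation}\label{E:sector}
w\geq c|\zeta|^d\qquad\text{for }\zeta\in S.
\end{equation}

Near $q$, the function $H=\zeta^jF$ is holomorphic in $\Om$, and it does not vanish identically on any open subset of $X$. Moreover, $\zeta^lH$ is continuous up to $b\Om$ for some $l\in\N_0$. The maximum principle on discs of radius $c\delta$ in the $\zeta$-direction gives $|H|\leq C\delta^{-l}$.

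Fix a small $\eta>0$. For $|y|$ much smaller than $\eta$, the planar region
\[
D_y=\{z_1: h(x,y)<\operatorname{Im}z_1<\eta\}
\]
is bounded by an arc $\gamma_y$ in $b\Om$ and a horizontal segment $[\alpha_y,\beta_y]$. On the segment, $\delta$ is comparable to the distance to the endpoints. Hence, with $R_y(z_1)=(z_1-\alpha_y)^l(z_1-\beta_y)^l$, the product $R_yH(\cdot,y)$ is bounded on the segment, uniformly in $y$.

Choose such a $y_0=(z_0'',0)$ and a point $a\in D_{y_0}$ with $H(a,y_0)\neq0$. If $y$ is near $y_0$ and $\zeta\neq0$, then $H(\cdot,y)$ is continuous on $\overline{D_y}$. Following Carleman, we insert an exponential factor into the Cauchy formula. For $t>0$,
\[
c\leq|R_y(a)H(a,y)|
=\bigg|\frac1{2\pi}\int_{bD_y}\frac{R_y(z_1)H(z_1,y)e^{it(z_1-a)}}{z_1-a}\,dz_1\bigg|
\leq Ce^{-ct}+Ce^{Ct}\int_{\gamma_y}|H|\,|dz_1|,
\]
with constants independent of $y$ and $t$. Fixing $t$ large, we obtain $\int_{\gamma_y}|H|^2\,|dz_1|\geq c'>0$ for all these $y$. Now integrate in $y$ and use \eqref{E:sector}. For some $r>0$,
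\[
\infty>\int_{b\Om}|F|^2\,d\nu\geq c''\int_{S\cap\{|\zeta|<r\}}|\zeta|^{sd-2j}\,dA(\zeta).
\]
Thus, $j<sd/2+1$, which means that $j\leq\lceil sd/2\rceil$.
\qed

\medskip
Assume (N) for the rest of this section. Then $b\Om$ has a finite atlas such that, in each chart, every exceptional $\psi_i$ is either a complex coordinate or bounded away from zero. Suppose that $v\in\cont^\infty(b\Om)$ vanishes to order at least $e_i$ at each point of $K_i$, for $i$ in a set $J$ of indices for which $\psi_i$ is a coordinate. Taylor's formula, applied in these coordinates one after the other, gives
\begin{equation}\label{E:Taylor}
|v(x)|\leq C\prod_{i\in J}|\psi_i(x)|^{e_i}\cdot\sup|D^\alpha v(y)|.
\end{equation}
The supremum is over $|\alpha|=\sum_Je_i$ and $|y-x|\leq C\max_J|\psi_i(x)|$.

Given $\bj\leq\bka$ in $\N_0^m$, we fix integers $e_i\geq0$ such that
\begin{equation}\label{E:ei}
e_i=0\ \text{ if }j_i=0,\qquad\qquad e_i\leq d_i\ \text{ and }\ 2j_i<se_i+2\ \text{ if }j_i>0.
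\end{equation}
This is possible by the definition of $\kappa_i$, also when $d_i=\infty$.

\medskip
\noindent\emph{Proof of Theorem~\ref{T:main}(2).}
By \eqref{E:Taylor}, $w^s|\psi^{\bj}|^{-2}\leq C\prod_i|\psi_i|^{se_i-2j_i}$. This is integrable by (N) and \eqref{E:ei}, so $\psi^{-\bj}\in\A_\bj$.

Suppose that $G_r/\psi^\bk\to\psi^{-\bj}$ in $L^2(\nu)$, with $G_r\in\A(\Om)$. Then $\psi^\bj G_r\to\psi^\bk$ in $L^2(\nu)$. By weak admissibility, the convergence is locally uniform in $\Om$. Comparing orders of vanishing at a point of $(V_i\cap\Om)\setminus\Vs$, we get $j_i\leq k_i$.
\qed

\section{Approximation in degenerate norms}\label{S:approx}

We now prove part (3) of Theorem~\ref{T:main}. Assume (N), fix $F=G/\psi^\bk\in\A_\bk$ with $G\not\equiv0$, and put
\[
\bj=\min(\bk,\bka),\qquad \bl=\bk-\bj,\qquad H=\psi^\bj F=G/\psi^\bl.
\]
By part (1), $H$ is holomorphic in $\Om$. It is also continuous on $\overline\Om\setminus V$. We must show that $F\in\h_\bj$.

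Let $e_i$ be as in \eqref{E:ei}. Choose $N\in\N$ with $sN\geq k_i$ and $2N\geq e_i$ for all $i$, and set
\[
v=w+|\psi|^{2N},\qquad W=v^s|\psi^\bj|^{-2}.
\]
Since $|\psi|^{sN}F$ is bounded, $H\in L^2(W\sigma)$. If $j_i>0$, then $v$ vanishes to order at least $e_i$ on $K_i$, so $W\in L^1(\sigma)$ as in the preceding proof. Because $w\leq v$, it suffices to prove the following statement:
\begin{equation}\label{E:goal}
H\text{ lies in the closure of }\A(\Om)\text{ in }L^2(W\sigma).
\end{equation}
Indeed, if $B_r\in\A(\Om)$ tend to $H$ in that space, then $B_r/\psi^\bj\in\A_\bj$ tend to $F$ in $L^2(\nu)$.

A nonzero holomorphic homogeneous polynomial cannot vanish on a real hyperplane. Hence $\psi|_{b\Om}$ has no zeros of infinite order, and neither does $v$.

\subsection{A maximal estimate}
Let $B(x,r)=\{y\in b\Om:|y-x|<r\}$ and $M(x,r)=\sup_{B(x,r)}v$. We use the standard sublevel set estimate, see \cite{CCW99}: if a directional derivative of order $h\geq1$ of a real function $f$ has modulus at least $c$ on a Euclidean ball, then the part of the ball where $|f|<t$ has measure at most $C(t/c)^{1/h}$.

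\begin{lemma}\label{L:weight}
There is a constant $C$ such that, for all $x\in b\Om$ and $r>0$,
\begin{align}
\avg_{B(x,r)}\log\frac{M(x,r)}{v}&\leq C,\label{E:logmean}\\
v(x)&\leq C\,M(x,r)\prod_i\Big(\frac{|\psi_i(x)|}{|\psi_i(x)|+r}\Big)^{e_i}.\label{E:ratio}
\end{align}
\end{lemma}

\begin{proof}
By compactness, the order of $v$ is everywhere at most some $N_0$. In a chart, let $Q$ be the Taylor polynomial of degree $N_0$ of $u\mapsto v(x+ru)$, and let $\|Q\|$ be the norm of its coefficients. For small $r$ we have $\|Q\|\geq cr^{N_0}$, uniformly in $x$. Therefore
\[
v(x+ru)/\|Q\|=Q(u)/\|Q\|+O(r)
\]
on any fixed ball and in any fixed $\cont^k$-norm. It follows that $M(x,r)$ is comparable to $\|Q\|$ for small $r$, and that
\begin{equation}\label{E:Bern}
|D^\alpha v|\leq C_{\alpha,A}\,r^{-|\alpha|}M(x,r)\quad\text{on }B(x,Ar).
\end{equation}
Every nonzero polynomial has a directional derivative, of order at most its degree, that is a nonzero constant. The polynomials of degree at most $N_0$ and norm $1$ form a compact set. So the sublevel set estimate applies uniformly to $v(x+ru)/\|Q\|$, unless this function is already bounded below. This gives \eqref{E:logmean} for small $r$. In particular, $\log v\in L^1(\sigma)$, which gives \eqref{E:logmean} for the remaining $r$.

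For small $r$, \eqref{E:ratio} follows from \eqref{E:Bern} and \eqref{E:Taylor} with $J=\{i:e_i>0,\ |\psi_i(x)|\leq r\}$, since the other factors of the product are bounded below. For $r$ bounded below, $M(x,r)$ is bounded below, and \eqref{E:Taylor} suffices.
\end{proof}

Let $P[\,\cdot\,]$ denote the Poisson integral for $\Om$.

\begin{lemma}\label{L:Smirnov}
We have $\log|H|\leq P[\log|H|]$ in $\Om$.
\end{lemma}

\begin{proof}
Fix $z\in\Om$, and let $g>0$ be the Green function of the Laplacian with pole at $z$. For small $t$, the boundary of $\{g>t\}$ is the image of $b\Om$ under a map $\Phi_t$ that tends smoothly to the identity. Its harmonic measure at $z$ is a constant multiple of $|\nabla g|$ times surface measure. So this measure pulls back to $P_t\,\sigma$, where $P_t$ tends uniformly to the Poisson kernel at $z$. By subharmonicity,
\[
\log|H(z)|\leq\int_{b\Om}\big(\log|G\circ\Phi_t|-\log|\psi^\bl\circ\Phi_t|\big)P_t\,d\sigma .
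\]
Let $t\to0$. Fatou's lemma applies to the first term, as $G$ is continuous on $\overline\Om$. The functions $\psi^\bl\circ\Phi_t$ converge smoothly to a function with no zeros of infinite order. By the sublevel set estimate, their logarithms are uniformly integrable. Hence the second term converges.
\end{proof}

For $a>1$, let $\Gamma_a(x)=\{z\in\Om:|z-x|<a\delta(z)\}$ and $H^*(x)=\sup_{\Gamma_a(x)}|H|$. The next proof follows the usual route to maximal estimates for $A_\infty$ weights, by way of geometric means.

\begin{Prop}\label{P:max}
For every $a>1$, we have $H^*\in L^2(W\sigma)$.
\end{Prop}

\begin{proof}
Put $\theta_i=\max(2j_i-se_i,0)\in[0,2)$ and $b_i=2j_i-\theta_i\in[0,se_i]$. Then $W=W_0\Theta$, where
\[
W_0=v^s\prod_i|\psi_i|^{-b_i},\qquad\Theta=\prod_i|\psi_i|^{-\theta_i}.
\]
Let $z\in\Gamma_a(x)$ and $r=|z-x|$. The Poisson kernel at $(z,y)$ is at most $C\delta(z)|z-y|^{-2n}$, see \cite{St72}. Thus, for $f\geq0$,
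\begin{equation}\label{E:Poisson}
P[f](z)\leq C\sum_{k\geq0}2^{-k}\avg_{B(x,2^kr)}f\leq C\mathcal Mf(x),
\end{equation}
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $b\Om$.

Apply the first inequality to $f=\log^+(M(x,r)/v)$. As $M(x,r)\leq M(x,2^kr)$, \eqref{E:logmean} gives
\[
P[\log v](z)\geq\log M(x,r)-C.
\]
Next, $|\psi_i(y)|\leq C(|\psi_i(x)|+r)(1+|y-x|/r)$ for all $y\in b\Om$. So \eqref{E:Poisson} also gives
\[
P[\log|\psi_i|](z)\leq\log(|\psi_i(x)|+r)+C.
\]
Finally, \eqref{E:ratio} and $b_i\leq se_i$ imply that
\begin{equation}\label{E:W0}
W_0(x)\leq C\,M(x,r)^s\prod_i(|\psi_i(x)|+r)^{-b_i}.
\end{equation}
Together, these three estimates say that $P[\log W_0](z)\geq\log W_0(x)-C$. By Lemma~\ref{L:Smirnov} and Jensen's inequality,
\[
\log|H(z)|\leq\log P\big[|H|W_0^{1/2}\big](z)-\tfrac12P[\log W_0](z).
\]
Hence $H^*W_0^{1/2}\leq C\mathcal M(|H|W_0^{1/2})$ almost everywhere.

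By (N), $\Theta$ is locally comparable to a product of weights $|\zeta_i|^{-\theta_i}$ in separate complex variables, with $0\leq\theta_i<2$. It is therefore an $A_2$ weight, and $\mathcal M$ is bounded on $L^2(\Theta\sigma)$ by Muckenhoupt's theorem \cite[Ch.~V]{St93}. Thus, $\int (H^*)^2W\,d\sigma\leq C\int|H|^2W\,d\sigma<\infty$.
\end{proof}

Taking $r=1$ in \eqref{E:W0} shows that $W_0$ is bounded. In particular,
\begin{equation}\label{E:Wbound}
|\psi|^2W\leq C\quad\text{on }b\Om.
\end{equation}

\subsection{Two facts about Sobolev spaces}
Write $\|\cdot\|_t$ for the norm of the $L^2$-Sobolev space of order $t$ on $\Om$.

\begin{itemize}
\item[(S1)] On any smoothly bounded domain, a harmonic function lies in the Sobolev space of order $1/2$ if and only if it is the Poisson integral of a function in $L^2(\sigma)$, and the two norms are equivalent. See \cite{JeKe95}. For a holomorphic function $f$, this happens if and only if $|f|^2$ has a harmonic majorant. See \cite{St72}.
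\item[(S2)] Since $\Om$ is smoothly bounded and pseudoconvex, there are a projection $\Pi$ of $L^2(\Om)$ onto its holomorphic subspace, and an operator $T$ with $\dbar Tf=f$ for all $\dbar$-closed $(0,1)$-forms $f$, both bounded in $\|\cdot\|_t$ for $0\leq t\leq n+2$. This is Kohn's weighted theory \cite{Ko73}, with interpolation. See also \cite[Ch.~5]{Str10}.
\end{itemize}

We record two known consequences. First, let $f$ be holomorphic with $\|f\|_{1/2}<\infty$. Approximating $f$ by functions smooth on $\overline\Om$ and applying $\Pi$, we find $f_r\in\hol(\Om)$ such that
\begin{equation}\label{E:Kohn}
\|f_r\|_{n+2}<\infty,\qquad \|f_r-f\|_{1/2}+\|f_r-f\|_{L^2(\sigma)}\to0.
\end{equation}
By the Sobolev lemma, $f_r\in\cont^1(\overline\Om)$.

Secondly, let $u\in\cont^1(\overline\Om)$. Then $u-P[u]$ vanishes on $b\Om$, and its Laplacian is $4\sum_i\partial_{z_i}\partial_{\bar z_i}u$. So $\|u-P[u]\|_1\leq C\|\dbar u\|_0$, and (S1) gives $\|u\|_{L^2(\sigma)}\leq C(\|u\|_{1/2}+\|\dbar u\|_0)$. In particular,
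\begin{equation}\label{E:trace}
\|Tf\|_{L^2(\sigma)}\leq C\|f\|_{1/2}\qquad\text{if }\dbar f=0\text{ and }\|f\|_{n+2}<\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{T:main}(3)}
We verify \eqref{E:goal} in each of the three cases. Below, $\eps$ runs through a sequence that tends to $0$.

\medskip
\noindent\emph{Case} (a). Let $\xi$ be the vector field, regarded as a map into $\C^n$. For small $\eps$, the map $z\mapsto z-\eps\xi(z)$ sends $\overline\Om$ into $\Om$. It sends each $x\in b\Om$ into $\Gamma_a(x)$, for a fixed $a$. The functions $H(z-\eps\xi(z))$ belong to $\A(\Om)$ and tend to $H$ on $b\Om\setminus V$. By Proposition~\ref{P:max} and dominated convergence, they tend to $H$ in $L^2(W\sigma)$.

\medskip
\noindent\emph{Case} (c). Here $\bj=\mathbf 0$ and $H=F$. The function $F$ is bounded away from $V$, and $w$ is bounded below near $V\cap b\Om$. So $F\in L^2(\sigma)$. Lemma~\ref{L:Smirnov} and Jensen's inequality give $|F|^2\leq P[|F|^2]$. Since $W$ is bounded, \eqref{E:goal} follows from (S1) and \eqref{E:Kohn}.

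\medskip
\noindent\emph{Case} (b). We translate $H$ inward near $K=V\cap b\Om$ and then glue, in the manner of the classical approximation theorem for strongly pseudoconvex domains \cite{Ke71}. The point is to do all the gluing away from $K$, where the weight causes no trouble.

\smallskip
\emph{Step 1: a vector field near $K$.} The projections of $K$ to the coordinate axes have zero area. By the Hartogs--Rosenthal theorem \cite[Ch.~II]{Ga69}, $\bar z_1$ and $\bar z_2$ are uniform limits on $K$ of functions holomorphic near $K$. By the Stone--Weierstrass theorem, so is every continuous function on $K$. Approximating the outer normal, we obtain a bounded holomorphic map $\xi$ on a neighborhood $\mathcal N$ of $K$ with $d\rho(\xi)\geq c>0$. For small $\eps$, the function
\[
H'_\eps(z)=H(z-\eps\xi(z))
\]
is holomorphic near $\mathcal N\cap\overline\Om$. As in case (a), $H'_\eps\to H$ in $L^2(\mathcal N\cap b\Om,W\sigma)$. The convergence is also uniform on compact subsets of $(\mathcal N\cap\overline\Om)\setminus K$.

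\smallskip
\emph{Step 2: approximation near $V\cap\overline\Om$.} Choose a small $\eta>0$ with $V\cap\{|\rho|\leq2\eta\}\subset\mathcal N$. The curve $V\cap\{\rho<\eta\}$ is a closed subvariety of the open set
\[
\{\rho<-\eta\}\cup(\mathcal N\cap\{\rho<\eta\}).
\]
It has no compact components, so it is Stein. By Siu's theorem \cite{Si76}, it has a Stein neighborhood $U$ inside this open set. We have $U=U_1\cup U_2$, where
\[
U_1=U\cap\mathcal N\cap\{\rho>-2\eta\},\qquad U_2=U\cap\{\rho<-\eta\}.
\]
On $U_1\cap U_2\Subset\Om$, the differences $H'_\eps-H$ tend to $0$ uniformly. The first Cousin problem is solvable on $U$. So, by the open mapping theorem, $H'_\eps-H=a_\eps-b_\eps$ on $U_1\cap U_2$, where $a_\eps\in\hol(U_1)$ and $b_\eps\in\hol(U_2)$ tend to $0$ locally uniformly. Define $H_\eps$ to be $H'_\eps-a_\eps$ near $U_1\cap\overline\Om$, and $H-b_\eps$ on $U_2$. It is holomorphic near $U\cap\overline\Om$.

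Fix $c_0>0$ with $\overline\Om\cap\{|\psi|\leq3c_0\}\subset U$. Since $W\in L^1(\sigma)$, we have
\begin{equation}\label{E:conv}
\begin{aligned}
H_\eps&\to H\quad\text{in }L^2(b\Om\cap\{|\psi|\leq3c_0\},W\sigma),\\
H_\eps&\to H\quad\text{uniformly on }\overline\Om\cap\{c_0/2\leq|\psi|\leq3c_0\}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: approximation on $\Om$.} Let $\chi$ be a smooth function of $|\psi|$ that equals $1$ for $|\psi|\leq c_0$ and $0$ for $|\psi|\geq2c_0$. Let $G_\eps\to G$ be as in \eqref{E:Kohn}, and put
\[
f_\eps=\psi^{-1}\big(H_\eps-G_\eps/\psi^\bl\big)\,\dbar\chi .
\]
This form is $\dbar$-closed, and $\|f_\eps\|_{n+2}<\infty$.

We claim that $\|f_\eps\|_{1/2}\to0$. Write
\[
H_\eps-G_\eps/\psi^\bl=(H_\eps-H)+(G-G_\eps)/\psi^\bl .
\]
The second term is controlled by \eqref{E:Kohn}, as $|\psi|\geq c_0$ on the support of $\dbar\chi$. For the first, cover the part of this support in $\overline\Om$ by finitely many small balls $B$. For each of them, choose a smoothly bounded domain $D$ with $B\cap\Om\subset D\subset\Om\cap\{c_0/2<|\psi|<3c_0\}$. By \eqref{E:conv} and (S1) on $D$, the functions $H_\eps-H$ tend to $0$ in the Sobolev norm of order $1/2$ on $D$. A partition of unity proves the claim.

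Now set
\[
B_\eps=\chi H_\eps+(1-\chi)\,G_\eps/\psi^\bl-\psi\,Tf_\eps .
\]
Then $\dbar B_\eps=0$ and $B_\eps$ is continuous on $\overline\Om$, so $B_\eps\in\A(\Om)$. On $b\Om$,
\[
B_\eps-H=\chi(H_\eps-H)+(1-\chi)(G_\eps-G)/\psi^\bl-\psi\,Tf_\eps .
\]
The first term tends to $0$ in $L^2(W\sigma)$ by \eqref{E:conv}. The second does so by \eqref{E:Wbound} and \eqref{E:Kohn}, and the third by \eqref{E:Wbound} and \eqref{E:trace}. This proves \eqref{E:goal}.
\qed

\section{Surface measure and Levi measures: applications}\label{S:appl}

Let
\[
L=-\det\begin{pmatrix}0&\rho_{\bar z_k}\\ \rho_{z_j}&\rho_{z_j\bar z_k}\end{pmatrix}_{1\leq j,k\leq n}\geq0
\]
be the Levi determinant on $b\Om$. Multiplying $\nu$ by a positive continuous function does not change the spaces $\h_\bk$. Up to such a factor, $L^s\sigma$ is the Leray--Levi measure for $s=1$ and Fefferman's measure for $s=1/(n+1)$. For $s=1-\tau$, it is the measure $\nu_\tau$ of \cite[Remark~5.3]{GGLV}. We first check admissibility by classical arguments.

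\begin{Prop}\label{P:adm}
If $w$ has no zeros of infinite order, then $\A(\Om)$ is strongly admissible. If $\Om$ is convex, $w=L$ and $s\leq1$, then $\A(\Om)$ is weakly admissible.
\end{Prop}

\begin{proof}
In the first case, $\log w\in L^1(\sigma)$ by the sublevel set estimate. Subharmonicity and Jensen's inequality give
\[
|G|\leq\exp\big(-\tfrac s2P[\log w]\big)\,P\big[|G|w^{s/2}\big]\quad\text{in }\Om,\qquad G\in\A(\Om).
\]
This implies weak admissibility. Suppose that $G_r\to g$ in $L^2(\nu)$ and that $G_r\to0$ locally uniformly. Apply the inequality to $G_r-G_{r'}$, let $r'\to\infty$, and take nontangential limits. We get $|G_r|\leq|G_r-g|$ almost everywhere on $b\Om$, so $g=0$.

In the second case, the Cauchy--Leray formula \cite[Ch.~IV]{Ra86} gives $|G(z)|\leq C\int|G|L\,d\sigma$, locally uniformly in $z$.
\end{proof}

\subsection{Surface measure}

\begin{theorem}\label{T:surface}
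Let $\Om\Subset\C^n$, $n\geq2$, be smoothly bounded and pseudoconvex, and let $\nu=\sigma$. Then $\h_\bk=\h_{\mathbf 0}$ for every $V$ and every $\bk$.
\end{theorem}

\begin{proof}
Take $w\equiv1$ in Theorem~\ref{T:main}(3). Then $\bka=\mathbf0$, so (N) and (c) hold.
\end{proof}

For this measure, the absence of poles needs neither smoothness nor pseudoconvexity. The proof uses the cutoff argument of Harvey and Polking \cite{HaPo70}. We apply it to $\psi F^2$ rather than to $F$, so that no bound on the size of $V\cap b\Om$ is required.

\begin{Prop}\label{P:Lip}
Let $\Om\Subset\C^n$, $n\geq2$, be any Lipschitz domain, and let $\nu=\sigma$. Then every $F\in\A_\bk$ extends holomorphically to $\Om$.
\end{Prop}

\begin{proof}
Let $\Phi=\psi F^2$, and define $\mu(\eta)=\int_{b\Om}\Phi\eta$ for smooth $(n,n-1)$-forms $\eta$. Let $\chi_\eps$ equal $0$ for $|\psi|\leq\eps$ and $1$ for $|\psi|\geq2\eps$, with $|d\chi_\eps|\leq C/\eps$. For a smooth $(n,n-2)$-form $\varphi$, Stokes' theorem gives $\mu(\dbar(\chi_\eps\varphi))=0$. Moreover,
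\[
|\mu(\dbar\chi_\eps\wedge\varphi)|\leq C\int_{b\Om\cap\{|\psi|\leq2\eps\}}|F|^2\,d\sigma\to0.
\]
So $\mu$ is a $\dbar$-closed $(0,1)$-current with compact support. As $n\geq2$, there is a compactly supported distribution $u$ with $u(\dbar\eta)=\mu(\eta)$ for all $\eta$. It is holomorphic off $b\Om$, and it vanishes on the unbounded component of $\C^n\setminus\overline\Om$.

Choose $N$ with $\psi^N\Phi\in\A(\Om)$. By Stokes' theorem, $\psi^Nu-\mathbf 1_\Om\psi^N\Phi$ is holomorphic on a connected neighborhood of $\overline\Om$. It vanishes on an open set, hence everywhere. Thus, $\psi F^2=u$ is holomorphic in $\Om$. Since $\psi$ vanishes to first order on each component, $F$ has no poles.
\end{proof}

\subsection{Levi measures}
From now on, $w=L$, and the strongly pseudoconvex points are assumed to be dense in $b\Om$. This is automatic if $\Om$ has finite type. By type we mean the D'Angelo type.

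\begin{theorem}\label{T:Levi}
Let $\nu=L^s\sigma$.
\begin{enumerate}
\item Let $\Om\subset\C^2$ have finite type. If $V$ is irreducible and transversal to $b\Om$, and $2p$ is the least type on $V\cap b\Om$, then the filtration stabilizes exactly at $\lceil s(p-1)\rceil$. If $V$ is arbitrary and each component has a strongly pseudoconvex point in its boundary, then the filtration is constant.
\item Let $\Om\subset\C^n$ be convex and $s\leq1$. Let $V$ be irreducible and transversal to $b\Om$, and put $d=\min_{V\cap b\Om}\ord L$. The filtration stabilizes exactly at $\lceil sd/2\rceil$ if $d<\infty$, and it does not stabilize if $d=\infty$.
\item Let $\Om\subset\C^n$ and $V$ be arbitrary. If $b\Om$ has type at most $2p$ at each point of $bX$, then all elements of $\A_\bk$ have poles of order at most $\lceil s(p-1)\rceil$ along $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Z$ be a nonvanishing $(1,0)$ vector field tangent to $b\Om$. In $\C^2$, the type $t(q)$ is the least $t$ such that some word of length $t-2$ in $Z$ and $\overline Z$, applied to $L$, is nonzero at $q$. See \cite{Ko72,DA93}. Hence $\ord_qL\leq t(q)-2$, and Proposition~\ref{P:adm} applies.

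Let $X$ be a component, and let $2p$ be the least type on $bX$. We claim that $d(X)=2p-2$. We have just seen that $d(X)\leq 2p-2$. For the converse, let $q$ be as in Lemma~\ref{L:dense}, and parametrize $bX$ near $q$ by a curve $\gamma$. This curve is not complex tangential, since otherwise $T_qV$ would be the complex tangent line of $b\Om$. Therefore
\[
(t,u_1,u_2)\mapsto\exp(u_1\operatorname{Re}Z+u_2\operatorname{Im}Z)\,\gamma(t)
\]
is a chart of $b\Om$. All words of length less than $2p-2$ annihilate $L$ along $\gamma$, so $L=O(|u|^{2p-2})$ in this chart. This proves the claim.

Finally, $\rho|_V$ has no zeros of infinite order on $V\setminus\Vs$, because the type is finite. A smooth function vanishes to infinite order at each density point of its zero set. So $V\cap b\Om$ has zero area, and (b) holds. Both assertions now follow from Theorem~\ref{T:main}.

(2) This follows from Theorem~\ref{T:main}, case (a), and Proposition~\ref{P:adm}.

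(3) By Theorem~\ref{T:main}(1), it suffices to find $q\in bX$ with $\ord_qL\leq2p-2$. For $n=2$, any point will do. Let $n\geq3$. Near a transversal point, $bX$ is a pseudoconvex real hypersurface in the manifold $V$, and it contains no complex curve. Its Levi form is therefore nondegenerate at some point $q$. Otherwise, an open subset on which the rank is maximal would be foliated by complex manifolds \cite{Fr74}.

The Levi form $\mathcal L$ of $b\Om$ thus has rank at least $n-2$ at $q$. If the rank is $n-1$, then $\ord_qL=0$. If not, choose $n-2$ tangential $(1,0)$ fields on whose span $\mathcal L$ is positive definite near $q$. Let $Z\neq0$ be a tangential $(1,0)$ field that is $\mathcal L$-orthogonal to them. Then $L$ is a positive multiple of $\mathcal L(Z,\overline Z)$. Catlin \cite{Ca84} proved that, at a pseudoconvex point, the commutator multitype equals the multitype, and that the last entry of the multitype is at most the type. In the present case, this says that some word of length at most $2p-2$ in $Z$ and $\overline Z$, applied to $\mathcal L(Z,\overline Z)$, is nonzero at $q$. Hence $\ord_qL\leq2p-2$.
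\end{proof}

The case $d=\infty$ in (2) does occur. Take $V=\{z_2=0\}$ and $\Om=\{|z_1|^2+\phi(|z_2|)<1\}$, where $\phi''(t)>0$ for $t>0$ and $\phi(t)=e^{-1/t^2}$ for small $t$. This filtration does not stabilize, although $V$ meets the support of $\nu$.

\subsection{Egg domains}
The next result shows in particular that the bound in Theorem~\ref{T:Levi}(3) is attained in every dimension.

\begin{theorem}\label{T:eggs}
Let $\E=\{\sum_{r=1}^n|z_r|^{2p_r}<1\}$, where $p_r\in\N$, let $\nu=L^s\sigma$, and let $V$ be arbitrary. Then $\kappa_i=\lceil s(p_r-1)\rceil$ if $V_i=\{z_r=0\}$, and $\kappa_i=0$ if $V_i$ is not a coordinate hyperplane. Moreover, $\h_\bk=\h_{\bk'}$ if and only if $\min(\bk,\bka)=\min(\bk',\bka)$.
\end{theorem}

\begin{proof}
For $\rho=\sum_r|z_r|^{2p_r}-1$, we have $L=\prod_rp_r^2|z_r|^{2p_r-2}$ on $b\E$. If $d(X)>0$, then $z_1\cdots z_n$ vanishes on $bX$, and hence on $X$ by the maximum principle. So $X=\E\cap\{z_r=0\}$ for some $r$, and $d(X)=2p_r-2$. By irreducibility, the germ $V_i$ that contains $X$ is this hyperplane. The coordinate hyperplanes satisfy (N), and $\E$ is convex. Now apply Theorem~\ref{T:main} and Proposition~\ref{P:adm}.
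\end{proof}

Theorem~5.1 of \cite{GGLV} also asserts that the spaces $z_2^k\h_k$ decrease strictly. This too is a general fact. We return to an arbitrary $w$, and write $\mathbf 1_i$ for the $i$-th unit multi-index.

\begin{Prop}
If $V_i$ meets the closure of the set of strongly pseudoconvex points of $b\Om$, then $\psi_i\h_{\bk+\mathbf 1_i}\subsetneq\h_\bk$ for all $\bk\in\N_0^m$.
\end{Prop}

\begin{proof}
The inclusion is clear. If equality held, the open mapping theorem would give a $c>0$ with $\|\psi_if\|_{L^2(\nu)}\geq c\|f\|_{L^2(\nu)}$ for all $f\in\h_{\bk+\mathbf 1_i}$. Choose a strongly pseudoconvex point $q$ with $|\psi_i(q)|<c$. Such a point has a peak function $g\in\A(\Om)$, see \cite{HaSi75}. Since $q$ lies in the support of $\nu$, the ratio $\|\psi_ig^N\|_{L^2(\nu)}/\|g^N\|_{L^2(\nu)}$ tends to $|\psi_i(q)|$ as $N\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}\label{R:open}
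The bound in Theorem~\ref{T:main}(1) is unconditional, but two questions remain. First, we do not know whether parts (2) and (3) have counterparts without (N), that is, when an exceptional hypersurface is singular on $b\Om$, is tangent to it, or meets another one there degenerately. Secondly, we do not know whether part (3) holds without (a), (b) or (c). The main case is that of a nonconvex domain in dimension $n\geq3$ with $w$ vanishing somewhere on $V\cap b\Om$. In that case, under (N), parts (1) and (2) still determine the largest order of a pole along each component, and only the density statement \eqref{E:goal} is missing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnCi94} J.~T. Anderson and J.~A. Cima. Removable singularities for $L^p$ CR functions. \emph{Michigan Math. J.}, 41:111--119, 1994.

\bibitem{BaLa09} D.~E. Barrett and L.~Lanzani. The spectrum of the Leray transform for convex Reinhardt domains in $\C^2$. \emph{J. Funct. Anal.}, 257:2780--2819, 2009.

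\bibitem{CCW99} A.~Carbery, M.~Christ, and J.~Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.}, 12:981--1015, 1999.

\bibitem{Ca84} D.~Catlin. Boundary invariants of pseudoconvex domains. \emph{Ann. of Math.}, 120:529--586, 1984.

\bibitem{DA93} J.~P. D'Angelo. \emph{Several complex variables and the geometry of real hypersurfaces}. CRC Press, 1993.

\bibitem{DiFo77} K.~Diederich and J.~E. Forn{\ae}ss. Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions. \emph{Invent. Math.}, 39:129--141, 1977.

\bibitem{Fr74} M.~Freeman. Local complex foliation of real submanifolds. \emph{Math. Ann.}, 209:1--30, 1974.

\bibitem{GGLV} A.-K. Gallagher, P.~Gupta, L.~Lanzani, and L.~Vivas. Hardy spaces for a class of singular domains. arXiv:2009.02466, 2020.

\bibitem{Ga69} T.~W. Gamelin. \emph{Uniform algebras}. Prentice-Hall, 1969.

\bibitem{HaSi75} M.~Hakim and N.~Sibony. Fronti\`ere de Shilov et spectre de $A(\overline D)$ pour des domaines faiblement pseudoconvexes. \emph{C. R. Acad. Sci. Paris}, 281:959--962, 1975.

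\bibitem{Ha99} T.~Hansson. On Hardy spaces in complex ellipsoids. \emph{Ann. Inst. Fourier (Grenoble)}, 49:1477--1501, 1999.

\bibitem{HaPo70} R.~Harvey and J.~Polking. Removable singularities of solutions of linear partial differential equations. \emph{Acta Math.}, 125:39--56, 1970.

\bibitem{JeKe95} D.~Jerison and C.~E. Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains. \emph{J. Funct. Anal.}, 130:161--219, 1995.

\bibitem{Ke71} N.~Kerzman. H\"older and $L^p$ estimates for solutions of $\dbar u=f$ in strongly pseudoconvex domains. \emph{Comm. Pure Appl. Math.}, 24:301--379, 1971.

\bibitem{Ko72} J.~J. Kohn. Boundary behavior of $\dbar$ on weakly pseudo-convex manifolds of dimension two. \emph{J. Differential Geom.}, 6:523--542, 1972.

\bibitem{Ko73} J.~J. Kohn. Global regularity for $\dbar$ on weakly pseudo-convex manifolds. \emph{Trans. Amer. Math. Soc.}, 181:273--292, 1973.

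\bibitem{KyRe95} A.~M. Kytmanov and C.~Rea. Elimination of $L^1$ singularities on H\"older peak sets for CR functions. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 22:211--226, 1995.

\bibitem{LaSt} L.~Lanzani and E.~M. Stein. Hardy spaces of holomorphic functions for domains in $\C^n$ with minimal smoothness. arXiv:1506.03748, 2015.

\bibitem{MePo99} J.~Merker and E.~Porten. On removable singularities for integrable CR functions. arXiv:math/9902040, 1999.

\bibitem{Ra86} R.~M. Range. \emph{Holomorphic functions and integral representations in several complex variables}. Springer, 1986.

\bibitem{Sa16} S.~\c{S}ahin. Poletsky--Stessin Hardy spaces on complex ellipsoids in $\C^n$. \emph{Complex Anal. Oper. Theory}, 10:295--309, 2016.

\bibitem{Si76} Y.-T. Siu. Every Stein subvariety admits a Stein neighborhood. \emph{Invent. Math.}, 38:89--100, 1976.

\bibitem{St72} E.~M. Stein. \emph{Boundary behavior of holomorphic functions of several complex variables}. Princeton University Press, 1972.

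\bibitem{St93} E.~M. Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.

\bibitem{Str10} E.~J. Straube. \emph{Lectures on the $L^2$-Sobolev theory of the $\dbar$-Neumann problem}. European Mathematical Society, 2010.

\end{thebibliography}

\end{document}
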